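\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\newtheorem{rmk}{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rmd}{d\!}

\begin{document}
\title{Conditional Expectations of Correspondences:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
He and Sun showed that convexity, compactness and preservation of upper
hemicontinuity for conditional expectations of correspondences are each
equivalent to the absence of conditional atoms. We give a short, self-contained
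proof, which includes the theorem of Dynkin and Evstigneev on which theirs
rests. It uses neither a Lyapunov theorem nor Carath\'eodory's theorem, and it
removes a countability assumption in the weak$^*$ case.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec-intro}

Let $(T,\cT,\lambda)$ be an atomless probability space, $\cG$ a
sub-$\sigma$-algebra of $\cT$, and $F$ a correspondence from $T$ to $\bR^n$.
Write $\cI_F$ for the set of conditional expectations $E(f|\cG)$ of the
integrable selections $f$ of $F$. For trivial $\cG$ this is the integral of
\cite{Aumann1965}. It is convex, and under the usual bounds it is compact and
depends upper hemicontinuously on parameters. For general $\cG$,
\cite{HS2013} showed that each of these properties holds for all admissible $F$
exactly when $\cT$ has no $\cG$-atom.\footnote{See also \cite{HS2018}. The
notion of a $\cG$-atom is studied in \cite{HN1966}. The application to Bayesian
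games in \cite{HS2013} is not treated here.} The aim of this paper is a simpler
proof of that characterization.

The existing argument has three stages. The first is the conditional Lyapunov
theorem of \cite{Soler1970}, which \cite{AS2022} reprove using the criterion of
\cite{Knowles1975}. The second is the identity $\cI_F=\cI_{\co(F)}$ of
\cite{DE1976}. \cite{AS2022} derive it from the first stage, a partition lemma,
and the measurable Carath\'eodory theorem of
\citet[Theorem~IV.11]{CV1977}.\footnote{Our comparison is with the proofs as
presented in \cite{HS2013} and \cite{AS2022}. We rely on these two papers for
the contents of \cite{Soler1970} and \cite{DE1976}.} In the third,
\cite{HS2013} combine the identity with Mazur's and Carath\'eodory's theorems
and the measurability of a set-valued upper limit. This gives a conditional
Fatou lemma, from which they obtain compactness and upper hemicontinuity.

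We replace the three stages by one extreme point argument. It shows that
$\cI_F$ is the image under $E(\cdot|\cG)$ of a weakly compact convex set, which
gives convexity and compactness at once. The argument needs two short lemmas.
The first is proved by Gaussian elimination, straight from the definition of a
$\cG$-atom. The second uses the identity $|x|=2x^+-x$ and needs no measurability
of $F$. Upper hemicontinuity is then a case of compactness in $\bR^{n+1}$.

Several ideas are borrowed. Taking an extreme point among the functions with a
prescribed image is the method of \cite{Lindenstrauss1966}. The conclusion of
Lemma~\ref{lem-kernel} is the non-injectivity condition of \cite{Knowles1975},
and it is known in the present setting (see \cite{AS2022}); what we supply is a
direct proof. Lemma~\ref{lem-extreme} is a form of the principle that weak
convergence to an extreme point is strong, for which see \cite{Visintin1984} and
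\cite{Rz1989}. Estimating positive parts is a familiar device in that subject.

Section~\ref{sec-basics} fixes the notation and lists the textbook facts that we
use. Section~\ref{sec-results} states the results, and Section~\ref{sec-proof}
contains all the proofs.

\section{Basic Definitions}\label{sec-basics}

Throughout, $(T,\cT,\lambda)$ is a complete atomless probability
space,\footnote{Atomlessness is the standing assumption of \cite{HS2013}. It
follows from the absence of $\cG$-atoms. We use it only for necessity in
Theorems~\ref{thm-compact} and~\ref{thm-upper}, which would fail on a one-point
space.} and $Pf=E(f|\cG)$. Relations between measurable functions or sets are
understood up to null sets. For $D\in\cT$, put $\cG^D=\{D\cap B\colon
B\in\cG\}$. A nonnull set $D\in\cT$ is a \emph{$\cG$-atom} if every measurable
subset of $D$ agrees with a member of $\cG^D$ up to a null set.

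A correspondence $F$ assigns a nonempty set $F(t)\subseteq\bR^n$ to each
$t\in T$, and $\co(F)(t)$ is the convex hull of $F(t)$. A \emph{selection} of
$F$ is a measurable function $f$ with $f(t)\in F(t)$ almost everywhere. Thus
\[
\cI_F=\{Pf\colon f \text{ is an integrable selection of } F\}.
\]
We call $F$ \emph{closed (compact) valued} if almost all its values are closed
(compact), and \emph{measurable} if $\{t\colon F(t)\cap O\ne\emptyset\}\in\cT$
for each open $O$. It is \emph{$p$-integrably bounded} if, for some real
function $b\in L_p$ and almost all $t$, every $x\in F(t)$ satisfies
$\|x\|\le b(t)$. The prefix is dropped when $p=1$. A set-valued map $H$ between
topological spaces is \emph{upper hemicontinuous} if
$\{y\colon H(y)\subseteq O\}$ is open for each open $O$.

We write $L_p$ and $L_p^\cG$ for the spaces of $\cT$-measurable and
$\cG$-measurable functions, with values in $\bR$ or $\bR^n$ according to
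context. For $1\le p\le\infty$ and $1/p+1/q=1$, the \emph{weak topology} of
$L_p$ will mean $\sigma(L_p,L_q)$, and likewise for $L_p^\cG$. For $p=\infty$,
this is the weak$^*$ topology.

We use the following standard facts; see \cite{AB2006}.
\begin{itemize}
\item[(F1)] A norm closed convex subset of $L_1$ is weakly closed. A nonempty
weakly compact convex subset of $L_1$ has an extreme point (Krein--Milman).

\item[(F2)] For $0\le b\in L_p$, the set $\{f\colon \|f(t)\|\le b(t)\text{
a.e.}\}$ is weakly compact in $L_p$, and the weak topologies of $L_p$ and $L_1$
agree on it. The same holds in $L_p^\cG$.

Indeed, this set is the image of the weak$^*$ compact unit ball of $L_\infty$
under the continuous map $g\mapsto bg$. A compact topology coincides with any
coarser Hausdorff topology.

\item[(F3)] A measurable closed valued $F$ has selections $f_1,f_2,\ldots$ whose
values are dense in $F(t)$ for almost all $t$ (Castaing representation). This
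is used only for Theorem~\ref{thm-hull}.
\end{itemize}

\section{The Main Results}\label{sec-results}

Fix $n\ge1$ and $1\le p\le\infty$. The four statements below are the main
results of \citet[Section~3]{HS2013}, with the same numbering. In the first,
sufficiency is due to \cite{DE1976} and necessity to \cite{HS2017}.

\begin{thm}\label{thm-hull}
$\cT$ has no $\cG$-atom if and only if $\cI_F=\cI_{\co(F)}$ whenever $F$ is
measurable, integrably bounded and closed valued.
\end{thm}

\begin{coro}\label{coro-convex}
$\cT$ has no $\cG$-atom if and only if $\cI_F$ is convex for every
correspondence $F$.
\end{coro}

The next two theorems are topological. For $p=\infty$, \cite{HS2013} assume that
$\cG$ is countably generated. We do not need this assumption.

\begin{thm}\label{thm-compact}
$\cT$ has no $\cG$-atom if and only if $\cI_F$ is weakly compact in $L_p^\cG$
whenever $F$ is $p$-integrably bounded and closed valued.
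\end{thm}

\begin{thm}\label{thm-upper}
$\cT$ has no $\cG$-atom if and only if the following holds. Let $Y$ be a metric
space and $F$ a closed valued correspondence from $T\times Y$ to $\bR^n$ such
that
\begin{itemize}
\item[(a)] for some $p$-integrably bounded, compact valued $G$ and almost all
$t$, we have $F(t,y)\subseteq G(t)$ for every $y$;
\item[(b)] each $F(\cdot,y)$ is measurable;
\item[(c)] almost every $F(t,\cdot)$ is upper hemicontinuous.
\end{itemize}
Then $H(y)=\cI_{F(\cdot,y)}$ is upper hemicontinuous from $Y$ to $L_p^\cG$ with
its weak topology.
\end{thm}

All four sufficiency statements come from one proposition. A \emph{mixture} of
functions $f_1,\ldots,f_J$ is a sum $\sum_j\theta_jf_j$, where the weights
$\theta_j\colon T\to[0,1]$ are measurable and add up to $1$. For an integrably
bounded $F$, let $K_F$ be the closure, in the norm of $L_1$, of the set of
mixtures of selections of $F$.

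\begin{prop}\label{prop-main}
Let $F$ be integrably bounded and closed valued. If $\cT$ has no $\cG$-atom,
then $\cI_F=P(K_F)$, and this set is convex and weakly compact in $L_1^\cG$.
\end{prop}

\begin{rmk}
The example used for necessity in Theorem~3 of \cite{HS2013} has
$H(y)\subseteq H(0)$ for all $y$. It shows that the graph of $H$ need not be
closed, but that $H$ is upper hemicontinuous in the sense of
Section~\ref{sec-basics}. We rescale their example so that both properties fail.
\end{rmk}

\section{Appendix}\label{sec-proof}

\subsection{Proof of Proposition~\ref{prop-main}}

The hypothesis on $\cG$ enters only through the first lemma.

\begin{lem}\label{lem-kernel}
Suppose that $\cT$ has no $\cG$-atom. Let $v^1,\ldots,v^k$ be integrable real
functions and let $D\in\cT$ be nonnull. Then there is a nonzero real function
$s\in L_\infty$, vanishing off $D$, with $P(sv^i)=0$ for all $i\le k$.
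\end{lem}

\begin{proof}
We use induction on $k$. For $k=0$, take $s=\one_D$. Suppose that the lemma
holds for $k-1$ but fails for $v^1,\ldots,v^k$ and $D$. Let $M$ be the space of
all $s\in L_\infty$ that vanish off $D$ and satisfy $P(sv^i)=0$ for $i<k$. It is
stable under multiplication by bounded $\cG$-measurable functions, and the
failure of the lemma says that
\begin{equation}\label{eq-inj}
s\in M \text{ and } P(sv^k)=0 \quad\Longrightarrow\quad s=0.
\end{equation}
By induction, $M$ contains some $s\ne0$. Put $D_0=\{s\neq0\}$ and $a=P(sv^k)$.
Applying \eqref{eq-inj} to $\one_{\{a=0\}}s$ shows that $a\ne0$ on $D_0$.

Let $A\subseteq D_0$ be nonnull. By induction again, some nonzero $s'\in M$
vanishes off $A$. Put $a'=P(s'v^k)$. Applying \eqref{eq-inj} to
$(a's-as')/(1+|a|+|a'|)$ gives $a's=as'$. Neither $s$ nor $a$ vanishes on $D_0$,
so
\[
\{s'\ne0\}=D_0\cap\{a'\ne0\}.
\]
Hence every nonnull $A\subseteq D_0$ contains a nonnull member of $\cG^{D_0}$.

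Now take any measurable subset of $D_0$. Among the members of $\cG^{D_0}$ that
it contains, there is one of largest measure, since countable unions are
allowed. What is left over must be null. So $D_0$ is a $\cG$-atom, a
contradiction.
\end{proof}

Let $F$ be integrably bounded and closed valued, and write $K=K_F$. A mixture of
mixtures is a mixture, and
$\|\sum_j\theta_j(g_j-g_j')\|_1\le\sum_j\|g_j-g_j'\|_1$. Therefore \emph{every
mixture of members of $K$ lies in $K$}. In particular, $K$ is convex. By (F1)
and (F2), it is weakly compact in $L_1$.

\begin{lem}\label{lem-extreme}
Every extreme point $f$ of $K$ is a selection of $F$.
\end{lem}

\begin{proof}
Choose mixtures $g_m=\sum_j\theta_{mj}f_{mj}$ of selections $f_{mj}$ such that
$\|g_m-f\|_1\to0$. Fix a coordinate $i$, and put
\[
u_m=\sum_j\theta_{mj}\one_{\{f_{mj}^i>f^i\}}\,(f_{mj}-f).
\]
Both $f+u_m$ and $g_m-u_m$ are mixtures of $f$ and the $f_{mj}$, so they lie in
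$K$. Any weak cluster point $u$ of $(u_m)$ therefore satisfies $f\pm u\in K$,
which forces $u=0$. Since $(u_m)$ lies in the weakly compact set $K-f$, it
converges weakly to $0$. The identity $|x|=2x^+-x$ now gives
\[
\int_T\sum_j\theta_{mj}|f_{mj}^i-f^i|\rmd\lambda
=2\int_T u_m^i\rmd\lambda-\int_T(g_m^i-f^i)\rmd\lambda\longrightarrow0.
\]
Summing over $i$, we see that $r_m=\sum_j\theta_{mj}\|f_{mj}-f\|$ tends to $0$
in $L_1$, and hence almost everywhere along a subsequence. For almost all $t$,
the set $F(t)$ is closed and $\dist(f(t),F(t))\le r_m(t)$ for every $m$. Thus
$f(t)\in F(t)$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-main}]
The map $P$ is linear and weakly continuous, so $P(K)$ is convex and weakly
compact. It clearly contains $\cI_F$. Conversely, let $h\in P(K)$. By (F1), the
set $K_h=\{g\in K\colon Pg=h\}$ has an extreme point $f$.

Suppose that $f\pm v\in K$ for some $v\ne0$. Apply Lemma~\ref{lem-kernel} to the
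coordinates of $v$ and to $D=\{v\ne0\}$. After scaling, we obtain $s$ with
$|s|\le1$, $sv\ne0$ and $P(sv)=0$. Then
\[
f\pm sv=\frac{1\pm s}{2}\,(f+v)+\frac{1\mp s}{2}\,(f-v)
\]
are two distinct members of $K_h$ with midpoint $f$, which is impossible. So $f$
is an extreme point of $K$. By Lemma~\ref{lem-extreme}, $h=Pf\in\cI_F$.
\end{proof}

\subsection{Proofs of sufficiency}

Here $\cT$ has no $\cG$-atom, and the dimension $n$ is arbitrary.

\begin{proof}[Proof of Theorem~\ref{thm-hull}]
By Proposition~\ref{prop-main}, it is enough to show that each selection $g$ of
$\co(F)$ lies in $K_F$. List as $c_1,c_2,\ldots$ the rational convex
combinations of the selections in (F3). Their values are dense in $\co(F)(t)$
for almost all $t$. Let $g_m(t)$ be the first of $c_1(t),\ldots,c_m(t)$ that is
nearest to $g(t)$. Each $g_m$ is a mixture of selections of $F$, and $g_m\to g$
in $L_1$ by dominated convergence.
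\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro-convex}]
Given integrable selections $f_1,f_2$ of $F$, put $F'(t)=\{f_1(t),f_2(t)\}$. By
Proposition~\ref{prop-main}, $\cI_{F'}$ is a convex subset of $\cI_F$. It
contains $Pf_1$ and $Pf_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-compact}]
By Proposition~\ref{prop-main}, $\cI_F$ is weakly compact in $L_1^\cG$. If
$b\in L_p$ bounds $F$, then $Pb\in L_p^\cG$ bounds every member of $\cI_F$. Now
apply (F2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-upper}]
Suppose that $H$ is not upper hemicontinuous. Then there are points
$y_m\to y_0$, a weakly open set $O\supseteq H(y_0)$, and selections $f_m$ of
$F(\cdot,y_m)$ with $Pf_m\notin O$. Let $F'(t)$ be the closure in $\bR^{n+1}$ of
\[
\{(f_m(t),1/m)\colon m\ge1\}.
\]
By (a), $F'$ is $p$-integrably bounded. By Theorem~\ref{thm-compact}, the
sequence $(Pf_m,1/m)$ has a weak cluster point $(Pf,Pr)$, where $(f,r)$ is a
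selection of $F'$. Hence $Pf\notin O$ and $Pr=0$.

Since $r\ge0$, we get $r=0$. So for almost all $t$, a subsequence of $(f_m(t))$
converges to $f(t)$. By (c), $\dist(f_m(t),F(t,y_0))\to0$, and $F(t,y_0)$ is
closed. Thus $f$ is a selection of $F(\cdot,y_0)$, and
$Pf\in H(y_0)\subseteq O$, a contradiction.
\end{proof}

\subsection{Proofs of necessity}

Let $D$ be a $\cG$-atom. We may take $n=1$, since $\bR$ embeds in $\bR^n$ as the
first axis. As in \cite{HS2013}, consider $F_0(t)=\{0,\one_D(t)\}$. It is
measurable, bounded and closed valued. Its selections are the functions
$\one_{D\cap B}$ with $B\in\cG$. Writing $d=P\one_D$, which is nonnegative and
nonzero, we have
\begin{equation}\label{eq-atom}
\cI_{F_0}=\{\one_Bd\colon B\in\cG\},\qquad\text{so that}\qquad
d/2\notin\cI_{F_0}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm-hull} and Corollary~\ref{coro-convex}]
The function $d/2$ belongs to $\cI_{\co(F_0)}$, and it is the midpoint of the
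members $0$ and $d$ of $\cI_{F_0}$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm-compact} and~\ref{thm-upper}]
Since $\lambda$ is atomless, repeated halving of $D$ gives orthogonal functions
$\rho_m$ of mean zero, with values $\pm1$ on $D$ and $0$ elsewhere. They tend
weakly to $0$ in $L_2$ by Bessel's inequality, and hence in $L_p$ by (F2). The
functions $h_m=P\big((\one_D+\rho_m)/2\big)$ are therefore nonzero members of
$\cI_{F_0}$ that converge weakly to $d/2$ in $L_p^\cG$. By \eqref{eq-atom},
$\cI_{F_0}$ is not weakly compact.

Finally, take $Y=[0,1]$, $F(t,y)=(1+y)F_0(t)$ and $G(t)=[0,2]$. Conditions
(a)--(c) hold, and $H(y)=(1+y)\cI_{F_0}$. The set
\[
C=\{(1+1/m)h_m\colon m\ge1\}\cup\{d/2\}
\]
is a weakly convergent sequence together with its limit, so it is weakly compact
and hence weakly closed. By \eqref{eq-atom}, each $(1+1/m)h_m$ exceeds $d$ on a
nonnull set, and so $C$ is disjoint from $H(0)$. The complement of $C$ is thus a
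weakly open set that contains $H(0)$ but contains no $H(1/m)$. Therefore $H$ is
not upper hemicontinuous.
\end{proof}

\end{document}
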